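\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}

\newcommand{\la}{\lesssim}
\newcommand{\ga}{\gtrsim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Chromatic number as a function of triangle count and clique count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harris bounded the chromatic number of a graph in terms of its order or size, its number of triangles $t$, and the largest number of triangles through a vertex. The sharp form of his bounds follows from a theorem of Martinsson \& Steiner. The extremal graphs are obtained by replacing vertices with cliques, so these results leave open how many triangles are needed to raise the chromatic number when larger cliques are scarce.

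We answer this question up to a constant factor. Our bounds hold for all graphs, and replace the local triangle count by the total number of copies of $K_r$, for any fixed $r \geq 4$. They imply the sharp form of Harris's bounds, and improve on it by a factor of up to $\log t$. In particular, suppose that a $K_r$-free graph of chromatic number $k$ has $x$ times fewer vertices or edges than a triangle-free graph would need, where $x$ is at least a large constant. Then it has $\Omega(k^3 \log^2 k \log x)$ triangles. We construct $K_4$-free graphs attaining this bound for all $x \leq \sqrt{k}$.
\end{abstract}

\section{Introduction}
A graph with large chromatic number must either be large or contain many triangles. At one end of this trade-off is the following bound, which is tight by Kim's construction \cite{kim}. (Throughout, $\log x$ means $\max(1, \ln x)$, and $\la$ hides a constant factor.)

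\begin{theorem}[\cite{poljak-tuza}]
\label{pt-thm}
A triangle-free graph with $n$ vertices and $m$ edges satisfies
$$
\chi(G) \la \min \Bigl( \sqrt{\frac{n}{\log n}}, \frac{m^{1/3}}{\log^{2/3} m} \Bigr).
$$
\end{theorem}

Harris \cite{harris} extended this to graphs with triangles. He proved the next theorem up to a doubly logarithmic factor, and reduced the full statement to a conjecture about fractional colorings of degenerate triangle-free graphs. Martinsson \& Steiner \cite{ms} later proved that conjecture.

\begin{theorem}[\cite{harris, ms}]
\label{harris-thm}
If $G$ has $n$ vertices, $m$ edges and $t$ triangles, and each vertex lies in at most $y$ triangles, then
$$
\chi(G) \la \min \Bigl( \sqrt{\frac{n}{\log n}}, \frac{m^{1/3}}{\log^{2/3} m} \Bigr) + \frac{t^{1/3}}{\log^{2/3}(t^2/y^3)}.
$$
\end{theorem}

The matching examples in \cite{harris} replace each vertex of Kim's graph by a clique on $w$ vertices. All of their triangles come from this replacement, and they contain about $w^{r-3} t$ copies of $K_r$. We show that this clique count is what governs the trade-off. It makes the local parameter $y$ unnecessary, and when it is small a second logarithmic factor appears.

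\begin{theorem}
\label{main-thm}
Fix $r \geq 4$. Let $t, w \geq 1$ and $f = \log(t/w^3)$. Suppose $G$ has at most $t$ triangles and at most $w^{r-3} t$ copies of $K_r$.
\begin{enumerate}
\item If $G$ has at most $n$ vertices, where $t \leq n^3$, then $\chi(G) \la b_1$, where
$$
b_1 = \sqrt{\frac{n}{\log n}} + \frac{t^{1/3}}{f^{2/3} \log^{1/3} \bigl( \frac{t^2}{w^3 n^3 f} \bigr)}.
$$
\item If $G$ has at most $m$ edges, where $t \leq m^{3/2}$, then $\chi(G) \la b_2$, where
$$
b_2 = \frac{m^{1/3}}{\log^{2/3} m} + \frac{t^{1/3}}{f^{2/3} \log^{1/3} \bigl( \frac{t}{w m} \bigr)}.
$$
\end{enumerate}
Up to constant factors, $b_1$ is best possible whenever $1 \leq t/w^3 \leq (n/w)^2$, and $b_2$ is best possible whenever $1 \leq t/w^3 \leq (m/w^2)^{6/5}$.
\end{theorem}

A vertex in $t_v$ triangles lies in at most $t_v^{3/2}$ copies of $K_4$. So the graph in Theorem~\ref{harris-thm} has at most $t \sqrt{y}$ copies of $K_4$, and that theorem follows by taking $r = 4$ and $w = \sqrt{y}$. At the other extreme, we may take $w = 1$ for a $K_r$-free graph, however its triangles are distributed. If $t \geq m^{1 + \Omega(1)}$, then $b_2$ has order $t^{1/3}/\log t$, whereas Theorem~\ref{harris-thm} gives a bound between $t^{1/3}/\log^{2/3} t$ and $t^{1/3}$.

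The case $w = 1$ is most easily read as a supersaturation result.

\begin{corollary}
\label{main-cor}
For each $r \geq 4$ there is a constant $C$ with the following property. Let $x \geq C$, and let $G$ be a $K_r$-free graph with $\chi(G) = k \geq 2$. If $G$ has at most $k^2 \log k / x$ vertices, or at most $k^3 \log^2 k / x$ edges, then it has $\Omega(k^3 \log^2 k \log x)$ triangles.
\end{corollary}

We show in Theorem~\ref{lb-thm} that this is attained by $K_4$-free graphs for all $x \leq \sqrt{k}$. By \cite{ajtai}, a $K_4$-free graph of chromatic number $k$ has $\Omega(k^{3/2} \log k)$ vertices. So for $K_4$-free graphs this settles the trade-off between order, chromatic number and triangle count over its whole range, up to constant factors.

Our upper bounds use the recent solution of the Ajtai--Erd\H{o}s--Koml\'{o}s--Szemer\'{e}di conjecture \cite{openai}, in the weighted form due to Davies, Dhawan, Methuku, Nguyen \& Seo \cite{ddmns}. The difficulty is that a global count gives no control over individual degrees or codegrees. We handle this with square-root weights, played against the choice of a random neighborhood. This follows the treatment of triangle-free graphs with $m$ edges in \cite{ms}, which Davies \cite{davies} extended to locally sparse graphs.

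Our lower bounds build on the tree construction with which Chen \cite{chen} determined the order of the Ramsey number $R(4,s)$. The new step is to thin out the edges that close triangles, and to show that the independence number remains small. For related results on clique counts and independence number, see Bohman \& Mubayi \cite{bohman} and Post \cite{post}.

\subsection{Notation and preliminaries}
Implied constants may depend on $r$, and on nothing else. We write $a \approx b$ when $a \la b$ and $b \la a$. The \emph{codegree} of an edge $vz$ is $c(v,z) = |N(v) \cap N(z)|$. For a function $u: V \rightarrow [0, \infty)$ we write $u(A) = \sum_{v \in A} u(v)$, and we let $\alpha_u(G)$ be the maximum of $u(I)$ over independent sets $I$.

Our convention for logarithms makes $x / \log x$ nondecreasing. It also gives
\begin{equation}
\label{log-eq}
\log(Y/Z) \geq \frac{\log Y}{1 + \ln Z} \qquad \text{for $Y > 0$ and $Z \geq 1$},
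\end{equation}
because $\log Y \leq \log(Y/Z) + \ln Z$.

We need the following standard weighted form of Tur\'{a}n's theorem.
\begin{observation}
\label{turan-obs}
For any $u \geq 0$ and $s > 0$ on $V$, we have $\alpha_u(G) \geq \sum_v \frac{u(v) s(v)}{s(v) + s(N(v))}$.
\end{observation}
\begin{proof}
Give each $v$ an independent exponential variable of rate $s(v)$, and select the vertices whose variable is smaller than those of all their neighbors. The sum is the expected weight of this independent set.
\end{proof}

The next statement is a direct consequence of the weighted theorem in \cite{ddmns}. The triangle-free case is due to \cite{ms}.
\begin{theorem}[\cite{ddmns}]
\label{weighted-thm}
Fix $r \geq 3$. Let $G$ be $K_r$-free, let $u \geq 0$ and $s > 0$ be functions on $V$, and let $D \geq 1$. If every vertex $v$ of a set $U$ satisfies $s(N(v)) \leq D s(v)$, then $\alpha_u(G) \ga u(U) \log D / D$.
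\end{theorem}

We also use two special cases of Theorems 2.1 and 3.1 of \cite{harris}.
\begin{theorem}[\cite{harris}]
\label{few-thm}
\leavevmode
\begin{enumerate}
\item If $G$ has at most $n$ vertices, each in at most $\sqrt{n \log n}$ triangles, then $\chi(G) \la \sqrt{n / \log n}$.
\item If $G$ has at most $m$ edges, and each vertex is in at most $(m \log m)^{1/3}$ triangles, then $\chi(G) \la m^{1/3} / \log^{2/3} m$.
\end{enumerate}
\end{theorem}

\section{A bound in terms of edges and triangles together}
In this section we color a graph by repeatedly removing an independent set which meets many edges and triangles. We first extend Theorem~\ref{weighted-thm} to graphs with a few cliques.

\begin{lemma}
\label{sample-lemma}
Fix $r \geq 3$. Let $u \geq 0$, $s > 0$ and $p: V \rightarrow [0,1]$ be functions on the vertices of $G$, and let $D \geq 1$. In each copy $K$ of $K_r$, choose one vertex to be the \emph{owner} of $K$. Call a vertex $v$ \emph{good} if
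$$
\sum_{z \in N(v)} p(z) s(z) \leq D s(v) \qquad \text{and} \qquad \sum_{K \text{ owned by } v} \ \prod_{z \in K - v} p(z) \leq \frac{1}{4}.
$$
Then
$$
\alpha_u(G) \ga \frac{\log D}{D} \sum_{v \text{ good}} p(v) u(v).
$$
\end{lemma}
\begin{proof}
Put each vertex $v$ into a set $W$ independently with probability $p(v)$. Delete the owner of every copy of $K_r$ in $W$. The remaining set $W'$ induces a $K_r$-free graph. Let $U$ consist of those $v \in W'$ with $s(N(v) \cap W) \leq 4 D s(v)$.

Condition on a good vertex $v$ lying in $W$. By Markov's inequality, it is deleted with probability at most $1/4$, and it violates the last inequality with probability at most $1/4$. So for some outcome we have $u(U) \geq \frac{1}{2} \sum_{v \text{ good}} p(v) u(v)$. Now apply Theorem~\ref{weighted-thm} to $G[W']$ with $4D$ in place of $D$.
\end{proof}

From now on $r \geq 4$ is fixed. Given $\beta \geq 1$, we define weights on edges and vertices by
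\begin{equation}
\label{weight-eq}
b(v,z) = \beta + c(v,z), \qquad u(v) = \sum_{z \in N(v)} b(v,z).
\end{equation}
If $v$ lies in $t_v$ triangles, then $u(v) = \beta \deg(v) + 2 t_v$. So a graph with $m$ edges and $t$ triangles has total weight $u(V) = 2 \beta m + 6 t$. An independent set $I$ meets each edge and each triangle at most once. Hence deleting $I$, and then recomputing the weights, lowers the total weight by at least $u(I)$.

\begin{lemma}
\label{key-lemma}
Let $w \geq 1$ and $1 \leq \beta \leq S^{1/3}$, and define $u$ by (\ref{weight-eq}). Suppose that $S/8 \leq u(V) \leq S$ and that $G$ has at most $w^{r-3} S$ copies of $K_r$. Then
$$
\alpha_u(G) \ga S^{2/3} \log^{2/3}(S/w^3) \log^{1/3}(\beta/w).
$$
\end{lemma}
\begin{proof}
Put $F = S/w^3$, $f = \log F$ and $g = \log(\beta/w)$. Since $\beta \leq S^{1/3}$ we have $g \leq f$. Define
$$
D = (S f / g)^{1/3} \geq S^{1/3}, \qquad \Lambda = S^{2/3} f^{2/3} g^{1/3} = \frac{S f}{D} = g D^2.
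$$
We must show that $\alpha_u(G) \ga \Lambda$. We may assume that $G$ has no isolated vertices, and that $u(v) \leq \Lambda$ for every $v$. Let $s(v) = \sqrt{u(v)}$ and
$$
E = \sum_{v} \sum_{z \in N(v)} s(v) s(z).
$$
When $E$ is small we sample from the whole graph, and when it is large we sample from a neighborhood.

\medskip
\textbf{Case I: $\bm{E \leq DS/32}$.} A vertex with $s(N(v)) > D s(v)$ has $u(v) < s(v) s(N(v))/D$. So these vertices have total weight at most $E/D \leq S/32$. By Observation~\ref{turan-obs} we get $\alpha_u(G) \ga S/D$. This suffices if $F$ is bounded, so assume that $F$ is larger than a suitable constant.

Choose owners arbitrarily, and give every vertex the same probability
$$
p = (128 \Lambda w^{r-3})^{-1/(r-1)} \leq 1.
$$
Then
$$
(pD)^{r-1} = \frac{(D/w)^{r-3}}{128 g} \geq \frac{F^{1/3}}{128 f},
$$
so $pD \geq 1$ and $\log(pD) \ga f$. We apply Lemma~\ref{sample-lemma} with $pD$ in place of $D$. At most $4 p^{r-1} w^{r-3} S$ vertices fail its second condition, and each has weight at most $\Lambda$, so together they have weight at most $S/32$. The good vertices therefore have weight at least $S/16$, and
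$$
\alpha_u(G) \ga \frac{\log(pD)}{pD} \cdot p S \ga \frac{S f}{D} = \Lambda.
$$

\medskip
\textbf{Case II: $\bm{E > DS/32}$.} Let $\lambda = \max(1, \beta/w)^{1/3}$, so that $\beta \geq \lambda \geq \log \lambda \geq g/3$. For each vertex $v$, we apply Lemma~\ref{sample-lemma} to the graph $G[N(v)]$, with cliques of size $r-1$ and with $\lambda$ in place of $D$. We use the function $z \mapsto b(v,z)$ in place of $s$, and the probabilities $p(z) = \lambda / b(v,z)$. The owner of a copy of $K_{r-1}$ in $N(v)$ is a vertex $z$ of it that minimizes $b(v,z)$.

The first condition of the lemma reads $\lambda c(v,z) \leq \lambda b(v,z)$, which always holds. Let $\mathcal A$ be the set of ordered adjacent pairs $(v,z)$ such that $z$ is good in $G[N(v)]$, and let $\mathcal B$ be the set of all other ordered adjacent pairs. The lemma gives
\begin{equation}
\label{good-eq}
\alpha_u(G) \ga g \sum_{z: (v,z) \in \mathcal A} \frac{u(z)}{b(v,z)}.
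\end{equation}
Also, $c(v,z) + 1 \leq b(v,z)$. So Observation~\ref{turan-obs}, applied to $G[N(v)]$ with a constant function in place of $s$, gives
\begin{equation}
\label{bad-eq}
\alpha_u(G) \geq \sum_{z: (v,z) \in \mathcal B} \frac{u(z)}{b(v,z)}.
\end{equation}

The factor $g$ is missing from (\ref{bad-eq}). We recover it from the fact that $\mathcal B$ is small:
\begin{equation}
\label{small-eq}
\sum_{(v,z) \in \mathcal B} b(v,z) \leq \frac{4 r S}{\lambda}.
\end{equation}
This is clear if $\lambda = 1$, so suppose that $\lambda^3 = \beta/w$. Each pair in $\mathcal B$ fails the second condition of Lemma~\ref{sample-lemma}. Writing $z_K$ for the owner of a copy $K$ of $K_{r-1}$ in $N(v)$, we get
$$
\sum_{(v,z) \in \mathcal B} b(v,z) \leq 4 \sum_{v} \sum_{K \subseteq N(v)} b(v, z_K) \prod_{z \in K - z_K} \frac{\lambda}{b(v,z)}.
$$
The product has $r-2$ denominators. One of them cancels $b(v,z_K)$, by the choice of owner, and the others are at least $\beta$. There are at most $r w^{r-3} S$ pairs $(v,K)$. So the right side is at most
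$$
4 r S \lambda^{r-2} (w/\beta)^{r-3} = 4 r S \lambda^{7 - 2r} \leq 4 r S/\lambda,
$$
which proves (\ref{small-eq}).

Split $E = E_{\mathcal A} + E_{\mathcal B}$ according to the type of the pair $(v,z)$. Multiply (\ref{good-eq}) and (\ref{bad-eq}) by $u(v)$, sum over $v$, and apply the Cauchy--Schwarz inequality. Since $\sum_{\mathcal A} b(v,z) \leq u(V) \leq S$, we obtain
$$
S \alpha_u(G) \ga g \sum_{\mathcal A} \frac{s(v)^2 s(z)^2}{b(v,z)} + \sum_{\mathcal B} \frac{s(v)^2 s(z)^2}{b(v,z)} \geq \frac{g E_{\mathcal A}^2}{S} + \frac{\lambda E_{\mathcal B}^2}{4 r S} \ga \frac{g E^2}{S}.
$$
As $E > DS/32$, this gives $\alpha_u(G) \ga g D^2 = \Lambda$.
\end{proof}

\begin{proposition}
\label{core-prop}
Let $w \geq 1$ and $1 \leq \beta \leq S^{1/3}$. Suppose $G$ has $m$ edges, $t$ triangles and at most $w^{r-3} S$ copies of $K_r$, where $2 \beta m + 6 t \leq S$. Then
$$
\chi(G) \la \frac{S^{1/3}}{\log^{2/3}(S/w^3) \log^{1/3}(\beta/w)}.
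$$
\end{proposition}
\begin{proof}
For $j \geq 0$, put
$$
S_j = S/8^j, \qquad \beta_j = \max(1, \beta/2^j), \qquad w_j = 8^j w,
$$
and let $f_j = \log(S_j/w_j^3)$ and $g_j = \log(\beta_j/w_j)$. We run one stage for each $j$ with $S_j \geq 1$. For these $j$ we have $\beta_j \leq S_j^{1/3}$ and $w_j^{r-3} S_j \geq w^{r-3} S$.

In stage $j$ we weight the uncolored graph by (\ref{weight-eq}), using $\beta_j$. At the start of the stage its total weight is at most $S_j$. While the total weight is at least $S_j/8$, we remove an independent set given by Lemma~\ref{key-lemma} and give it a new color. Since $\beta_{j+1} \leq \beta_j$, the next stage starts with total weight at most $S_{j+1}$. After the last stage no edges remain, and one more color suffices.

Each removal in stage $j$ lowers the total weight by $\Omega(S_j^{2/3} f_j^{2/3} g_j^{1/3})$. So the stage uses $O(S_j^{1/3} f_j^{-2/3} g_j^{-1/3})$ colors. Rounding can be ignored here, since $g_j \leq f_j \leq \log S_j$ makes this expression $\Omega(1)$. By (\ref{log-eq}) we have $f_j \geq f_0/(1 + 9j)$ and $g_j \geq g_0/(1 + 9j)$. Hence
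$$
\chi(G) \la \frac{S^{1/3}}{f_0^{2/3} g_0^{1/3}} \sum_{j \geq 0} \frac{1 + 9j}{2^j} \la \frac{S^{1/3}}{f_0^{2/3} g_0^{1/3}}. \qedhere
$$
\end{proof}

\section{Bounds in terms of $n$}
To apply Proposition~\ref{core-prop} we need the graph to have fewer edges than triangles. We arrange this by first removing large independent sets.

\begin{proof}[Proof of Theorem~\ref{main-thm}(1)]
Put
$$
X = \frac{t^2}{w^3 n^3 f}, \qquad g = \log X, \qquad k = \frac{t^{1/3}}{f^{2/3} g^{1/3}}, \qquad a = \min \bigl( \sqrt{n \log n}, \, n/k \bigr).
$$
As long as there is an independent set of size at least $a$, give it a new color and remove it. This uses at most $n/a \leq b_1$ colors.

Suppose a vertex $v$ of the remaining graph has degree $d_v > 0$ and lies in $t_v$ triangles. By Tur\'{a}n's theorem, its neighborhood contains an independent set of size at least $d_v^2/(2 t_v + d_v)$. This is less than $a$, so
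$$
d_v \leq a + \sqrt{2 a t_v}.
$$
The vertices with $t_v \leq a$ can be colored with $O(\sqrt{n/\log n})$ colors by Theorem~\ref{few-thm}(1). Let $B$ be the set of all other remaining vertices, and let $m'$ be the number of edges of $G[B]$. Each $v \in B$ has $d_v \leq 3 \sqrt{a t_v} \leq 3 t_v$. Since $\sum_v t_v \leq 3t$ and $a \leq n/k$, this and the Cauchy--Schwarz inequality give
$$
2 m' \leq 3 \min \bigl( 3t, \, n \sqrt{3t/k} \bigr).
$$

Set $\beta = \max(1, \sqrt{tk}/n)$ and $S = 15t$. Then $2 \beta m' + 6t \leq S$. Also $\beta \leq S^{1/3}$, because $k \leq t^{1/3} \leq n$. Finally,
$$
\log(\beta/w) \geq \log \Bigl( \frac{\sqrt{tk}}{nw} \Bigr) = \log \Bigl( \frac{X^{1/3}}{g^{1/6}} \Bigr) \ga g.
$$
So Proposition~\ref{core-prop} gives $\chi(G[B]) \la k \leq b_1$.
\end{proof}

\section{Bounds in terms of $m$}
\begin{proof}[Proof of Theorem~\ref{main-thm}(2)]
If $t \geq m$, apply Proposition~\ref{core-prop} with $\beta = t/m$ and $S = 8t$. The condition $\beta \leq S^{1/3}$ holds because $t \leq m^{3/2}$.

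Now suppose $t < m$, so that $\log(t/(wm)) = 1$. As in \cite{harris}, we split the vertices by their triangle counts. Let $y = (m \log m)^{1/3}$. By Theorem~\ref{few-thm}(2), the vertices in at most $y$ triangles can be colored with $O(m^{1/3}/\log^{2/3} m)$ colors. There are at most $n = \lceil 3m/y \rceil$ other vertices, and $n^3 \geq m > t$. By part (1), the number of colors they need is
$$
O \Bigl( \sqrt{\frac{n}{\log n}} + \frac{t^{1/3}}{f^{2/3}} \Bigr) = O \Bigl( \frac{m^{1/3}}{\log^{2/3} m} + \frac{t^{1/3}}{f^{2/3}} \Bigr) = O(b_2). \qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-cor}]
Let $G$ have $n$ vertices, $m$ edges and $t$ triangles. Suppose first that $m \leq k^3 \log^2 k / x$. Since $m \geq \binom{k}{2}$, we have $m^{1/3}/\log^{2/3} m \la k/x^{1/3}$. If $C$ is large, then Theorem~\ref{pt-thm} shows that $t \geq 1$, and Theorem~\ref{main-thm}(2) with $w = 1$ shows that
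$$
t \ga k^3 \log^2 t \, \log(t/m).
$$
In particular $t \ga k^3 \log^2 k$, so $t/m \ga x$. Substituting this back gives $t \ga k^3 \log^2 k \log x$.

If instead $k \leq n \leq k^2 \log k / x$, then part (1) similarly gives
$$
t \ga k^3 \log^2 t \, \log \Bigl( \frac{t^2}{n^3 \log t} \Bigr).
$$
Again $t \ga k^3 \log^2 k$. Since $t \leq n^3$ we have $\log t \approx \log k$, and so $t^2/(n^3 \log t) \ga x^3$. The same conclusion follows.
\end{proof}

\section{Lower bounds}
The main task in this section is to construct the following graphs.

\begin{theorem}
\label{lb-thm}
Let $k$ be sufficiently large and let $2 \leq x \leq \sqrt{k}$. There is a $K_4$-free graph $H_{k,x}$ with the following properties:
\begin{enumerate}
\item[(A1)] It has $O(k^2 \log k / x)$ vertices and $O(k^3 \log^2 k / x)$ edges.
\item[(A2)] It has $O(k^3 \log^2 k \log x)$ triangles.
\item[(A3)] $\chi(H_{k,x}) \geq |V(H_{k,x})| / \alpha(H_{k,x}) \ga k$.
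\end{enumerate}
\end{theorem}

Put $q = k/x$, $L = \ln q$ and $n = \lceil x q^2 L \rceil$. Then $x \leq q$ and $L \approx \log k$. It suffices to find a $K_4$-free graph on $n$ vertices with
\begin{equation}
\label{goal-eq}
\text{independence number } O(qL), \qquad O(n^2/q) \text{ edges}, \qquad O \Bigl( \frac{\ln x}{L} \cdot \frac{n^3}{q^3} \Bigr) \text{ triangles}.
\end{equation}

When $x > q^{1/100}$, this follows from Chen's theorem \cite{chen} that $R(4,s) \ga s^3/\log^2 s$. That theorem gives a $K_4$-free graph on $\lceil q^3 L \rceil$ vertices with independence number $O(qL)$. Its edges have codegree $O(qL)$, since their common neighborhoods are independent. Its degrees are $O(q^2 L)$, since $R(3,s) \la s^2/\log s$ \cite{ajtai}. A uniformly random set of $n$ vertices therefore spans $O(n^2/q)$ edges and $O(n^3/q^3)$ triangles in expectation. As $\ln x \approx L$, this gives (\ref{goal-eq}).

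So assume that $x \leq q^{1/100}$, and put $\rho = \ln x / L$. We must now save a factor $\rho$ in the triangle count.

\subsection{The construction}
The binary tree, the rule that excludes $K_4$, and the arguments of Lemmas~\ref{node-lemma} and~\ref{tree-lemma} are adapted from \cite[Section 2]{chen}. We use generalized quadrangles in place of projective planes, and we keep an edge that could close a triangle only with probability $\rho$. Such edges are needed only inside certain sets of size $O(xqL)$. Within these sets, a union bound costs $O(\ln x)$ per vertex rather than $O(L)$, which is why the smaller density suffices.

For every prime power $Q$, the incidence graph of a generalized quadrangle of order $(Q,Q)$ is a $(Q+1)$-regular bipartite graph $\Gamma_Q$, with $(Q+1)(Q^2+1)$ \emph{points} and the same number of \emph{lines}. It has the following properties (see \cite{payne}):
\begin{enumerate}
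\item[(B1)] It has no $4$-cycle.
\item[(B2)] The second largest singular value of its incidence matrix is $\sqrt{2Q}$.
\item[(B3)] Call two vertices on the same side \emph{close} if they have a common neighbor; in particular, each vertex is close to itself. For any two distinct vertices on one side, exactly $Q+1$ vertices are close to both.
\end{enumerate}
We call the sets of size $Q+1$ arising in (B3) \emph{traces}. A trace is a $1/(Q^2+1)$ fraction of its side.

Split the $n$ vertices as evenly as possible into a left and a right child, and continue recursively to depth $h = \lceil \log_2 n \rceil$. We identify each node of this tree with its set of vertices. A node of depth $l$ has at most $2n2^{-l}$ vertices, and each leaf has at most one. Let $Q_l$ be the largest power of two with $Q_l^2 \leq q 2^{-l/30}$, and put $q_l = Q_l^2 + 1$. Since $n \leq q^{2.02}$ and $2^h \leq q^{2.1}$, for all $l \leq h$ we have
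\begin{equation}
\label{ql-eq}
\tfrac{1}{4} q 2^{-l/30} \leq q_l \leq 2 q 2^{-l/30}, \qquad Q_l \geq q^{0.46}.
\end{equation}

At every node of depth $l < h$, give each vertex of the left child a uniformly random point of $\Gamma_{Q_l}$, and each vertex of the right child a uniformly random line. This is the \emph{label} of the vertex at depth $l$. Also toss a coin for every pair of vertices, which succeeds with probability $\rho$. All these choices are independent.

Consider two vertices that lie in different children of a node of depth $l$. A depth $a < l$ is a \emph{hit} for the pair if their labels at depth $a$ are close. The pair is \emph{free} if it has no hit. It is \emph{admissible} if it has at most one hit and its two labels are distinct at every depth $a < l$. Free pairs are admissible. We join the pair if its labels at depth $l$ are incident, and either
\begin{itemize}
\item the pair is free, or
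\item the pair is admissible and its coin succeeds.
\end{itemize}
Call the resulting graph $H$.

\begin{proposition}
\label{count-prop}
The graph $H$ is $K_4$-free. In expectation it has $O(n^2/q)$ edges and $O(\rho n^3/q^3)$ triangles.
\end{proposition}
\begin{proof}
Suppose $H$ contains a $K_4$, and consider the node where it first splits. Two of its vertices in the same child form an admissible pair, so they have distinct labels at this node. By (B1), the split cannot be into two pairs. So one vertex splits from the other three, and later one of these three splits from the other two. The last pair has a hit at both depths, so it is not an edge.

There are at most $2n^2 2^{-l}$ pairs that split at depth $l$, and each is an edge with probability at most $1/q_l$. By (\ref{ql-eq}), the sum over $l$ is $O(n^2/q)$.

In a triangle, one vertex splits off at some depth $a$, and the other two split at some depth $l > a$. These two have a hit at $a$, so their coin must succeed. For given $a$ and $l$ there are at most $4 n^3 2^{-a-l}$ triples, and each is a triangle with probability at most $\rho/(q_a^2 q_l)$. The sum over $a$ and $l$ is $O(\rho n^3/q^3)$.
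\end{proof}

\subsection{The independence number}
We first bound the probability of avoiding the edges at a single node.

\begin{lemma}
\label{node-lemma}
Let $\pi \in \{\rho, 1\}$. Let $U$ and $U'$ be fixed subsets of the left and right children of a node of depth $l$, with $\sigma = \min(|U|, |U'|) \geq 16 q_l L$. Let $P$ be a fixed set containing at least half of the pairs in $U \times U'$, and retain each pair of $P$ independently with probability $\pi$. Then the probability that no retained pair has incident labels at depth $l$ is at most $q^{-\pi \sigma/50}$.
\end{lemma}
\begin{proof}
Write $Q = Q_l$. By averaging over subsets of the larger side, we may assume that $|U| = |U'| = \sigma$. At least $\sigma/3$ vertices of $U'$ have at least $\sigma/4$ partners in $P$. Fix such a vertex $v$, and reveal the labels of its partners one at a time. For a line $\ell$, let $j_\ell$ be the number of partners so far whose label lies on $\ell$. Let $W$ be the average of $2^{-j_\ell}$ over all lines. Initially $W = 1$, and $W$ never increases.

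Let $Z$ be the sum of $2^{-j_\ell}$ over the lines through the next label. Its conditional mean is $(Q+1)W$, and by (B2) its conditional variance is at most $2QW$. Call the step a \emph{failure} if $W > Q^{-1/2}$ and $Z < (Q+1)W/2$. By Chebyshev's inequality, each step is a failure with conditional probability at most $8 Q^{-1/2}$.

If $W > Q^{-1/2}$ and the step is not a failure, then $W$ drops by at least $W/(4 q_l)$. After $\sigma/8$ such steps we would have $W \leq e^{-L/2} \leq Q^{-1/2}$. So if $W > Q^{-1/2}$ at the end, then there were at least $\sigma/8$ failures. The probability that this happens for some $v$ is at most
$$
\sigma 2^{\sigma} (8 Q^{-1/2})^{\sigma/8} \leq q^{-\sigma/40},
$$
using $Q \geq q^{0.46}$.

Now fix labels on $U$ for which it does not happen. Each of our vertices $v$ lies in no retained incident pair with probability equal to the average of $(1 - \pi)^{j_\ell}$. Since $1 - \pi \leq 2^{-\pi}$, concavity bounds this by $W^{\pi} \leq Q^{-\pi/2}$. These events are independent for different $v$. So the probability in the lemma is at most
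$$
q^{-\sigma/40} + Q^{-\pi \sigma/6} \leq 2 q^{-\pi \sigma/40} \leq q^{-\pi \sigma/50},
$$
where the last step uses $q^{\pi} \geq x \geq 2$.
\end{proof}

Next we show that a large set splits at many nodes. Put $A = 100^{201}$.

\begin{lemma}
\label{tree-lemma}
Let $T_0, \dots, T_h \geq 1$ satisfy $T_{l+1} \leq 0.99 \, T_l$. Let $I$ be a subset of a node of depth $j$, with $|I| \geq A T_j$. For an internal node $\nu$ of depth $l$, let $\sigma_\nu$ be the smaller of the numbers of vertices of $I$ in its two children, and call $\nu$ \emph{large} if $\sigma_\nu \geq T_l$. Then $\sum_{\nu \text{ large}} \sigma_\nu \geq 200 |I|$.
\end{lemma}
\begin{proof}
At each internal node, mark a child that contains $\sigma_\nu$ vertices of $I$. For $v \in I \cap \nu$, let $e_\nu(v)$ count the large nodes in the subtree rooted at $\nu$ whose marked child contains $v$. We claim that for each node $\nu$ of depth $l$,
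$$
\sum_{v \in I \cap \nu} 100^{-e_\nu(v)} \leq 100 \, T_l.
$$
This holds at the leaves. At an internal node, the unmarked child contributes at most $100 \, T_{l+1} \leq 99 \, T_l$ by induction. The marked child contributes at most $T_{l+1}$ if $\nu$ is large, and less than $T_l$ otherwise. This proves the claim.

Apply it to the node of depth $j$ containing $I$. By convexity, the average of $e_\nu(v)$ over $v \in I$ is at least $200$. The sum of these numbers is the sum in the lemma.
\end{proof}

\begin{proposition}
\label{alpha-prop}
With probability $1 - o(1)$ we have $\alpha(H) = O(qL)$.
\end{proposition}
\begin{proof}
Put $T_l = 32 q L 2^{-l/30}$, so that $T_l \geq 16 q_l L$ and $T_l \geq q^{0.9}$. Given a node $\nu$ of depth $l$ and a depth $a < l$, an \emph{$a$-block} of $\nu$ is the set of vertices of $\nu$ whose label at depth $a$ lies in a given trace. Let $\mathcal E$ be the event that the following hold for all nodes $\nu$, of any depth $l$, and all distinct $a, a' < l$:
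\begin{enumerate}
\item[(E1)] At most $q^{0.7}$ vertices of $\nu$ have any given label at depth $a$.
\item[(E2)] An $a$-block and an $a'$-block of $\nu$ have at most $q^{0.7}$ vertices in common.
\item[(E3)] Each $a$-block of $\nu$ has at most $x T_l$ vertices.
\end{enumerate}
These counts are binomial. By (\ref{ql-eq}), their means are at most $q^{0.64}$, $q^{0.18}$ and $9 x T_l/32$ respectively. There are $q^{O(1)}$ conditions, so $\mathcal E$ has probability $1 - o(1)$ by Chernoff's bound.

Assume $\mathcal E$, and let $U, U'$ be subsets of the two children of $\nu$, each of size at least $q^{0.9}$. Let $\delta_a$ be the fraction of pairs in $U \times U'$ with a hit at $a$. Choose $z \in U$ and $v, v' \in U'$ independently and uniformly. By convexity, $z$ has a hit at $a$ with both $v$ and $v'$ with probability at least $\delta_a^2$. By (E1), the vertices $v, v'$ have the same label at depth $a$ with probability at most $q^{-0.2}$. If their labels differ, then by (B3) such a $z$ lies in an $a$-block determined by $v$ and $v'$. Hence
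\begin{equation}
\label{hit-eq}
\delta_a^2 \leq q^{-0.2} + \max_{Y} \frac{|U \cap Y|}{|U|},
\end{equation}
where $Y$ ranges over the $a$-blocks of $\nu$.

The same argument, using (E2), shows that the fraction of pairs with hits at both $a$ and $a'$ is at most $\sqrt{3} q^{-0.1}$. By (E1), the fraction with equal labels at $a$ is at most $q^{-0.2}$. Since $h = O(L)$, it follows that
\begin{equation}
\label{adm-eq}
\text{at least half of the pairs in $U \times U'$ are admissible.}
\end{equation}

\medskip
\textbf{Step I: independent sets inside blocks.} Put $s_j = \lceil A T_j \rceil$. We claim that, with probability $1 - o(1)$, no block of a node of any depth $j$ contains an independent set of size $s_j$.

Fix a node of depth $j$, a depth $a < j$ and a trace. Reveal all labels at depths less than $j$. This determines the block $Y$, and by (E3) we may assume that $|Y| \leq x T_j$. So $Y$ has at most $(e x T_j/s_j)^{s_j} \leq x^{s_j}$ subsets of size $s_j$. Fix one such subset $I$, and define its large nodes as in Lemma~\ref{tree-lemma}.

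Suppose that $\mathcal E$ holds and $I$ is independent. By (\ref{adm-eq}), the following then occurs at every large node $\nu$: at least half of the pairs of $I$ split by $\nu$ are admissible, and none of these has both incident labels and a successful coin. Reveal the nodes from the top down, each with its labels and the coins of the pairs that it splits. The admissible pairs at $\nu$ are known before $\nu$ is revealed. So Lemma~\ref{node-lemma}, with $\pi = \rho$, bounds the conditional probability of the event at $\nu$ by $q^{-\rho \sigma_\nu/50} = x^{-\sigma_\nu/50}$. By Lemma~\ref{tree-lemma}, all these events occur with probability at most $x^{-4 s_j}$.

There are $q^{O(1)}$ choices of node, depth and trace, and $x^{-3 s_j} \leq 2^{-q^{0.9}}$. The claim follows by a union bound.

\medskip
\textbf{Step II: arbitrary independent sets.} We now use the larger thresholds $T^*_l = C q L 2^{-l/60}$, where the constant $C$ is chosen so that
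$$
T^*_l \geq 100 (l+1)^2 s_l \qquad \text{for all $l \leq h$}.
$$
These also satisfy the hypothesis of Lemma~\ref{tree-lemma}. Fix a set $I$ of size $s = \lceil A T^*_0 \rceil$, and define its large nodes using $T^*_l$.

Suppose that $\mathcal E$ and the conclusion of Step I hold, and that $I$ is independent. At a large node of depth $l$, let $U$ and $U'$ be the parts of $I$ in the two children. Each block of the node contains fewer than $s_l$ vertices of $U$. So (\ref{hit-eq}) gives
$$
\sum_{a < l} \delta_a \leq l \Bigl( q^{-0.1} + \frac{1}{10(l+1)} \Bigr) \leq \frac{1}{2}.
$$
Thus at every large node, at least half of the pairs of $I$ that it splits are free, and none of these has incident labels.

We again reveal the nodes from the top down, and apply Lemma~\ref{node-lemma} with $\pi = 1$. By Lemma~\ref{tree-lemma}, the events just described all occur with probability at most $q^{-4s}$. There are at most $n^s \leq q^{3s}$ choices for $I$. So with probability $1 - o(1)$ we have $\alpha(H) < s = O(qL)$.
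\end{proof}

By Propositions~\ref{count-prop} and~\ref{alpha-prop} and Markov's inequality, some outcome of $H$ satisfies (\ref{goal-eq}). This completes the proof of Theorem~\ref{lb-thm}.

\subsection{Graphs with larger cliques}
For $w > 1$ we replace vertices by cliques, as in \cite{aks, harris}. The next proposition proves the last assertion of Theorem~\ref{main-thm}. Since it bounds $|V|/\alpha$, it applies to the fractional chromatic number as well.

\begin{proposition}
Let $w \geq 1$ and $F = t/w^3 \geq 1$. If $F \leq (n/w)^2$, then some graph $G$ satisfying the hypotheses of Theorem~\ref{main-thm}(1) has $|V(G)|/\alpha(G) \ga b_1$. If $F \leq (m/w^2)^{6/5}$, then some graph $G$ satisfying the hypotheses of Theorem~\ref{main-thm}(2) has $|V(G)|/\alpha(G) \ga b_2$.
\end{proposition}
\begin{proof}
It suffices to meet the limits on vertices, edges, triangles and copies of $K_r$ up to constant factors. We can then pass to a random subset containing a small constant fraction of the vertices, or to a single vertex if the graph has bounded order.

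The first terms of $b_1$ and $b_2$ are attained by Kim's triangle-free graphs \cite{kim}. On $N$ vertices, these have independence number, and hence maximum degree, $O(\sqrt{N \log N})$. It remains to attain the second terms. If $F$ is bounded, a clique on $\lceil w \rceil$ vertices does so, since the hypotheses give $w \leq n$ or $w^2 \leq m$ respectively. So assume that $F$ is large.

Let $X$ be the argument of the last logarithm in $b_1$ or $b_2$, and put $g = \log X$ and $k = (F/(f^2 g))^{1/3}$. In both cases below $X \leq F$. So $g \leq f \approx \log k$ and $\sqrt{k} \geq F^{1/6}/f^{1/2}$.

\medskip
\textbf{Case I: the bound $\bm{b_1}$.} Here $X = F^2 (w/n)^3/f \leq F^{1/2}$. Take $x = \max(2, X^{1/3}/g^{2/3})$. Then $x \la F^{1/6}/f^{2/3}$, so $x \leq \sqrt{k}$. By (A1), the graph $H_{k,x}$ has $O(k^2 f/x) = O(n/w)$ vertices.

\medskip
\textbf{Case II: the bound $\bm{b_2}$.} Here $X = F w^2/m \leq F^{1/6}$. Take $x = \max(2, X/g)$. Then $x \la F^{1/6}/f$, so $x \leq \sqrt{k}$. By (A1), the graph $H_{k,x}$ has $O(k^3 f^2/x) = O(m/w^2)$ vertices and edges.

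\medskip
In both cases $\log x \la g$, so $H_{k,x}$ has $O(k^3 f^2 g) = O(F)$ vertices, edges and triangles. Form $G$ by replacing each vertex with a clique on $\lceil w \rceil$ vertices, and each edge with a complete bipartite graph. Then $G$ has $O(n)$ vertices in Case I, and $O(m)$ edges in Case II.

Since $H_{k,x}$ is $K_4$-free, every clique of $G$ lies over a vertex, an edge or a triangle of $H_{k,x}$. So $G$ has $O(w^3 F) = O(t)$ triangles and $O(w^r F) = O(w^{r-3} t)$ copies of $K_r$. Its independence number equals that of $H_{k,x}$, and so by (A3),
$$
\frac{|V(G)|}{\alpha(G)} \ga w k = \frac{t^{1/3}}{f^{2/3} g^{1/3}}. \qedhere
$$
\end{proof}

\section{Open problems}
Our results determine orders of magnitude only. They say nothing new about the leading constant in Theorem~\ref{pt-thm}, which is closely tied to the asymptotics of $R(3,s)$.

The lower bounds start from $K_4$-free graphs, and this limits their range to $x \leq \sqrt{k}$. For $r \geq 5$, a $K_r$-free graph of chromatic number $k$ can have polynomially fewer vertices than a $K_4$-free one. It would be interesting to know whether Corollary~\ref{main-cor} stays tight all the way down to the smallest possible order.

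Finally, we have kept $r$ fixed. We do not know the correct bound when the clique number grows with $t$ and the clique counts are otherwise unrestricted.

\end{document}
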